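\documentclass[11pt]{article}
\title{Many edges in $K_{s,s}$-free graphs with no induced $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}

\begin{document}
\maketitle

\begin{abstract}
For a bipartite graph $H$ and integers $n$ and $s$, let $ex^*(n,H,s)$ be the
largest number of edges in an $n$-vertex graph that contains no $K_{s,s}$ and no
induced copy of $H$. Hunter, Milojevi\'c, Sudakov and Tomon conjectured that for
connected $H$ this is at most a constant multiple of the Tur\'an number
$ex(n,H)$. We show that the conjecture fails by a power of $n$, for every
$s\ge 2$. In particular, there are connected bipartite graphs $H$ and $H'$ such
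that\\
(i) $ex(n,H)=O(n^{1.473})$, whereas $ex^*(n,H,2)=(\frac12+o(1))n^{3/2}$, and\\
(ii) $ex(n,H')=O(n^{1.655})$, whereas $ex^*(n,H',3)=(\frac12+o(1))n^{5/3}$.

The estimates for $ex^*$ come from a cyclic form of the theorem of Desargues.
Those for $ex$ are obtained by counting paths and their blow-ups in $H$-free
graphs, together with a short spectral argument.
\end{abstract}

\section{Introduction}

For a bipartite graph $H$ and integers $n$ and $s\ge2$, let $ex^*(n,H,s)$ be the
largest number of edges in a graph on $n$ vertices that has no copy of $K_{s,s}$
and no induced copy of $H$. As usual, $ex(n,H)$ is the largest number of edges in
a graph on $n$ vertices with no copy of $H$, induced or not.

Problems of this type were introduced by Loh, Tait, Timmons and Zhou
\cite{LTTZ}. If $s\ge |V(H)|$ then every $H$-free graph is also $K_{s,s}$-free,
and so $ex^*(n,H,s)\ge ex(n,H)$. Hunter, Milojevi\'c, Sudakov and Tomon
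\cite{HMST} conjectured that the reverse inequality holds up to a constant
factor.

\begin{conjecture}[\cite{HMST}] \label{conj}
For every connected bipartite graph $H$ and every $s$ there is a constant
$C=C(H,s)$ such that $ex^*(n,H,s)\le C\cdot ex(n,H)$ for all $n$.
\end{conjecture}

Many of the known upper bounds for $ex(n,H)$ do extend to $ex^*(n,H,s)$. It is
shown in \cite{HMST} that this function is linear when $H$ is a tree, that
$$
ex^*(n,C_{2k},s)=O(n^{1+1/k}),\qquad ex^*(n,Q_3,s)=O(n^{8/5}),
$$
and that $ex^*(n,H,s)=O(n^{2-1/r})$ if all degrees on one side of $H$ are at most
$r$. Dong, Gao, Li and Liu \cite{DGLL} proved the predicted bounds for theta
graphs and prisms, and obtained an induced version of the Bukh--Conlon theorem on
rational exponents.

Here we disprove Conjecture \ref{conj}. The counterexamples can be described with an
operation used by Alon and Shikhelman \cite{AS} to count copies of one graph in
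graphs that avoid another. For a graph $T$ and $U\subset V(T)$, their
\emph{$(U,h)$ blow-up} of $T$ has a single copy of $U$ and $h$ disjoint copies of
every component of $T-U$, each attached to $U$ as in $T$. We only need $h=2$.

\begin{definition}
For $k\ge2$, the graph $D_k$ consists of two disjoint cycles $u_1\dots u_{2k}$
and $v_1\dots v_{2k}$, vertices $w_1,\dots,w_{2k}$ with $w_i$ adjacent to $u_i$
and $v_i$, a vertex $a$ adjacent to all $w_i$ with $i$ odd, and a vertex $b$
adjacent to all $w_i$ with $i$ even. The graph $H_k$ is obtained from $D_k$ by
deleting the edge $v_{2k}v_1$.
\end{definition}

Thus $D_k$ is the $(U,2)$ blow-up of $D_k-\{v_1,\dots,v_{2k}\}$ with
$U=\{a,b,w_1,\dots,w_{2k}\}$. The graphs $D_k$ and $H_k$ have $6k+2$ vertices and
are connected and bipartite, with classes
$$
X=\{a\}\cup\{u_i,v_i,w_{i+1}: i\mbox{ odd}\},\qquad
Y=\{b\}\cup\{u_{i+1},v_{i+1},w_i: i\mbox{ odd}\}.
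$$
Indices are taken modulo $2k$. The graph $D_3$ is the incidence graph of the
Desargues configuration.

\begin{theorem} \label{t1}
For every even $k\ge16$,
$$
ex(n,H_k)=O(n^{1.499})\qquad\mbox{and}\qquad
ex^*(n,H_k,2)=\Big(\frac12+o(1)\Big)n^{3/2}.
$$
\end{theorem}

Since $ex^*(n,H,s)$ is nondecreasing in $s$, the graph $H_{16}$, which has $98$
vertices, violates the conjecture for all $s\ge2$. The main part of the proof is
the following estimate, which holds even for the larger graph $D_k$.

\begin{theorem} \label{t2}
Let $k\ge4$ be even, and let $0<\alpha<1/2$ satisfy
\begin{equation} \label{e1}
5\alpha-2-\frac{4\alpha^2}{2+\alpha}>\frac{3\alpha}{k}.
\end{equation}
Then $ex(n,D_k)=O(n^{1+\alpha})$.
\end{theorem}

The left side of (\ref{e1}) equals $(\alpha^2+8\alpha-4)/(2+\alpha)$. Hence any
$\alpha$ strictly between $2\sqrt5-4=0.4721\ldots$ and $1/2$ is allowed once $k$
is large.

The conjecture also fails at the exponent $5/3$. Let $H_k'$ be obtained from
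$H_k$ by adding two adjacent vertices $x$ and $y$, and joining $x$ to all of $Y$
and $y$ to all of $X$.

\begin{theorem} \label{t3}
If $k$ and $\alpha$ are as in Theorem \ref{t2}, then
$$
ex(n,H_k')=O\big(n^{1+1/(2-\alpha)}\big)\qquad\mbox{and}\qquad
ex^*(n,H_k',3)=\Big(\frac12+o(1)\Big)n^{5/3}.
$$
\end{theorem}

Note that $1+1/(2-\alpha)<5/3$. Taking $\alpha=0.473$ and $k$ large gives the two
statements in the abstract.

The proof of Theorem \ref{t2} resembles arguments in \cite{AS}, where many copies of
a tree in an $H$-free graph are turned into a blow-up of that tree, and the
hypergraph theorem of Erd\H{o}s \cite{Er} is used to locate blow-ups. Our tree is
a path on six vertices, and $U$ consists of its first two and last two vertices.
The graph $D_k$ is a cyclic union of $2k$ copies of the $(U,2)$ blow-up of this
path, so we view these blow-ups as the edges of an auxiliary graph and look for a
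cycle in it. The method for finding a nondegenerate cycle in such an auxiliary
graph is due to Janzer \cite{Ja1,Ja2}, who used it to construct $3$-regular
graphs with Tur\'an number $O(n^{4/3+\epsilon})$. See also \cite{GJLX} for the
related case of prisms. The fact that incidence graphs avoid certain induced
patterns has been exploited in \cite{MST}. Our contribution is a graph which is
rigid enough to express an incidence theorem, and yet appears in every graph that
is polynomially sparser than a projective plane by a small enough power of $n$.

Section \ref{s2} determines $ex^*(n,H_k,2)$ and $ex^*(n,H_k',3)$ asymptotically.
Section \ref{s3} counts paths in dense $D_k$-free graphs, and Section \ref{s4}
uses this count to prove Theorems \ref{t2} and \ref{t1}. We finish the proof of
Theorem \ref{t3} in Section \ref{s5}, and discuss some questions in Section
\ref{s6}.

\section{Graphs with no induced copy} \label{s2}

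\subsection{The missing edge}

Let $x\cdot y$ be the standard bilinear form on $\F^3$, where $\F$ is a field.

\begin{lemma} \label{l21}
Let $k\ge2$. Assign a nonzero vector of $\F^3$ to each vertex of $H_k$, so that
adjacent vertices get orthogonal vectors and distinct vertices in the same class
get non-proportional vectors. Then the vectors of $v_1$ and $v_{2k}$ are
orthogonal.
\end{lemma}

\begin{proof}
We denote a vertex and its vector by the same letter. The vectors orthogonal to
two independent vectors form a $1$-dimensional space. Therefore:
\begin{itemize}
\item[$(*)$] if $x,x'\in X$ are distinct and $y,y'\in Y$ are distinct, then one
of $x\cdot y$, $x\cdot y'$, $x'\cdot y$, $x'\cdot y'$ is nonzero.
\end{itemize}

Throughout the proof $i$ is odd. Applying $(*)$ to $u_i,w_{i+1}$ and $b,u_{i+1}$
gives $b\cdot u_i\ne0$. Rescale so that $b\cdot u_i=1$ for all odd $i$. The
nonzero vector $u_i-u_{i+2}$ is orthogonal to $b$ and to $u_{i+1}$, and so is
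$w_{i+1}$. Thus these two vectors are proportional. As $v_{i+1}\cdot w_{i+1}=0$,
we get
\begin{equation} \label{e2}
v_{i+1}\cdot u_i=v_{i+1}\cdot u_{i+2}\qquad (i=1,3,\dots,2k-1).
\end{equation}

The space orthogonal to $w_i$ is spanned by $u_i$ and $a$. It contains $v_i$,
which is not proportional to $a$. After rescaling $v_i$ we may therefore write
$v_i=u_i+t_ia$ with $t_i\in\F$.

For $i\le 2k-3$ both $v_i$ and $v_{i+2}$ are orthogonal to $v_{i+1}$, so
(\ref{e2}) gives $(t_i-t_{i+2})(v_{i+1}\cdot a)=0$. Applying $(*)$ to $a,v_i$ and
$w_i,v_{i+1}$ shows that $v_{i+1}\cdot a\neq0$. Hence all the $t_i$ have a common
value $t$. Using (\ref{e2}) with $i=2k-1$ we conclude that
$$
v_{2k}\cdot v_1=v_{2k}\cdot(u_1+ta)=v_{2k}\cdot(u_{2k-1}+ta)
=v_{2k}\cdot v_{2k-1}=0. \qedhere
$$
\end{proof}

\subsection{Polarity graphs and Brown's graphs}

\begin{lemma} \label{l22}
For every $k\ge2$, $ex^*(n,H_k,2)=(\frac12+o(1))n^{3/2}$.
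\end{lemma}

\begin{proof}
The upper bound holds for all $K_{2,2}$-free graphs \cite{KST}. For the lower
bound let $q$ be a prime and take the polarity graph of \cite{Br,ERS}. Its
vertices are the $q^2+q+1$ one-dimensional subspaces of $\F_q^3$, two distinct
ones being adjacent when they are orthogonal. It is $K_{2,2}$-free and has
$q(q+1)^2/2$ edges. By Lemma \ref{l21}, in every copy of $H_k$ in this graph the
vertices $v_1$ and $v_{2k}$ are adjacent, so no copy is induced. For general $n$,
choose a prime $q=(1-o(1))\sqrt n$ with $q^2+q+1\le n$ and add isolated vertices.
\end{proof}

\begin{lemma} \label{l23}
For every $k\ge2$, $ex^*(n,H_k',3)=(\frac12+o(1))n^{5/3}$.
\end{lemma}

\begin{proof}
The upper bound holds for all $K_{3,3}$-free graphs, by a theorem of F\"uredi
\cite{Fu}. For the lower bound let $q$ be an odd prime, and choose
$\delta\in\F_q$ so that $-\delta$ is not a square. Join $u,v\in\F_q^3$ when
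$(u-v)\cdot(u-v)=\delta$. Brown \cite{Br} proved that this graph is
$K_{3,3}$-free, that it has $(\frac12+o(1))q^5$ edges, and that no neighborhood in
it contains three collinear points.

Consider a copy of $H_k'$. By translating we may assume that $x=0$, so that
$y\cdot y=\delta$. Each $u\in X$ is adjacent to $y$, and hence
$u\cdot u=2u\cdot y$. Each $v\in Y$ is adjacent to $0$, and hence
$v\cdot v=\delta$. Consequently
\begin{equation} \label{e3}
u\mbox{ is adjacent to }v\iff u\cdot u=2u\cdot v\iff u\cdot(v-y)=0 .
\end{equation}
Assign the vector $u$ to $u\in X$, and the vector $v-y$ to $v\in Y$. These
vectors are nonzero. If distinct $u,u'\in X$ had proportional vectors, then
$0,u,u'$ would be three collinear neighbors of $y$. If distinct $v,v'\in Y$ had
proportional vectors, then $y,v,v'$ would be three collinear neighbors of $0$.
Thus Lemma \ref{l21} applies, and by (\ref{e3}) the vertices $v_1$ and $v_{2k}$
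are adjacent. So the copy is not induced. General $n$ is handled as before.
\end{proof}

\section{Counting paths in $D_k$-free graphs} \label{s3}

\subsection{Graphs with no dense part}

We begin with a standard reduction, in the spirit of \cite{ES,To}.

\begin{lemma} \label{l31}
For every $0<\alpha<1$ there is a constant $K$ with the following property. Let
$F$ be a graph such that $ex(n,F)$ is not $O(n^{1+\alpha})$. Then for every
$C\ge1$ there is an $F$-free graph $G$ on $n\ge C$ vertices so that, with
$d=Cn^{\alpha}$:

\noindent (i) $G$ has at least $nd/2$ edges and maximum degree at most $Kd$;

\noindent (ii) for every $m$, any $m$ vertices of $G$ span at most
$2Cm^{1+\alpha}$ edges.
\end{lemma}

\begin{proof}
Let $n$ be the least positive integer with $ex(n,F)\ge Cn^{1+\alpha}$. Clearly
$n\ge C$. Take an $F$-free graph with $n$ vertices and exactly
$\lceil nd\rceil\le 2nd$ edges. By the minimality of $n$ it satisfies (ii).

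Let $S$ be the set of vertices of degree greater than $Kd$, and put $m=|S|$, so
that $m\le 4n/K$. If $m>0$, cover the vertex set by at most $2n/m$ sets of size
at most $m$. Every edge meeting $S$ lies in the union of $S$ and one of these
sets. By (ii) the number of such edges is at most
$$
\frac{2n}{m}\cdot 2C(2m)^{1+\alpha}\le 16Cnm^{\alpha}\le 16(4/K)^{\alpha}nd.
$$
This is at most $nd/2$ if $K$ is large in terms of $\alpha$. Deleting these edges
gives $G$.
\end{proof}

From here to the end of Section \ref{s4}, $k$ and $\alpha$ are as in Theorem
\ref{t2}. We assume, aiming at a contradiction, that $ex(n,D_k)$ is not
$O(n^{1+\alpha})$, and let $G$ be the $D_k$-free graph given by Lemma \ref{l31}.
All asymptotic notation refers to $C\to\infty$, which forces $n,d\to\infty$.
Implied constants depend only on $k$ and $\alpha$.

For a vertex $y$ and a set of vertices $A$, let $d_A(y)=|N(y)\cap A|$.

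\begin{lemma} \label{l32}
Every set $A$ of vertices of $G$ satisfies
$\sum_y d_A(y)^2=O(Cd|A|^{1+\alpha})$.
\end{lemma}

\begin{proof}
We may assume that $A$ is nonempty. Let $B$ consist of $|A|$ vertices $y$ with
the largest values of $d_A(y)$. Applying (ii) to $A\cup B$ gives
$\sum_{y\in B}d_A(y)\le16C|A|^{1+\alpha}$. As degrees are at most $Kd$, the
vertices of $B$ contribute at most $16KCd|A|^{1+\alpha}$ to the sum of squares.

By the choice of $B$, every $y\notin B$ has $d_A(y)\le16C|A|^{\alpha}$. Since
$\sum_yd_A(y)\le Kd|A|$, these vertices also contribute at most
$16KCd|A|^{1+\alpha}$.
\end{proof}

\subsection{Light paths}

Define
$$
L=(C^2d^{2\alpha})^{1/(2+\alpha)}.
$$
Call a pair of distinct vertices \emph{light} if it has at most $L$ common
neighbors in $G$, and \emph{heavy} otherwise. A path $z_1z_2\dots z_6$ on six
distinct vertices is \emph{light} if the four pairs $\{z_i,z_{i+2}\}$ are light.

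\begin{lemma} \label{l33}
There are only $o(nd^3)$ quadruples $(y,x_1,x_2,x_3)$ in which $x_1,x_2,x_3$ are
distinct neighbors of $y$ and every two of them form a heavy pair.
\end{lemma}

\begin{proof}
Put $t=6k+2$, and call a triple of vertices \emph{rich} if it has at least $t$
common neighbors.

We first show that for each $y$, the $3$-uniform hypergraph of rich triples in
$N(y)$ contains no complete $3$-partite hypergraph with parts $V_1,V_2,V_3$ of
size $t$. Suppose it does. Map $b$ to $y$, and map $X$ injectively into $N(y)$ as
follows:
\begin{itemize}
\item $a$ and the $w_i$ with $i$ even go to $V_1$;
\item the $u_i$ with $i\equiv1$ and the $v_i$ with $i\equiv3\pmod 4$ go to $V_2$;
\item the $u_i$ with $i\equiv3$ and the $v_i$ with $i\equiv1\pmod 4$ go to $V_3$.
\end{itemize}
Since $2k$ is divisible by $4$, every vertex of $Y\setminus\{b\}$ has exactly
three neighbors in $D_k$, one mapped to each part. Their images form a rich
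triple. We can therefore map the vertices of $Y\setminus\{b\}$, one at a time, to
unused common neighbors. This gives a copy of $D_k$, which is impossible.

By a theorem of Erd\H{o}s \cite{Er}, a $3$-uniform hypergraph on $m$ vertices
with no such complete $3$-partite subhypergraph has $O(m^{3-1/t^2})$ edges. Hence
there are $o(nd^3)$ quadruples in which $\{x_1,x_2,x_3\}$ is rich.

To count the other quadruples fix $x_1$, and let $A$ be the set of vertices that
form a heavy pair with it. At most $(Kd)^2$ paths with two edges start at $x_1$,
so $|A|\le (Kd)^2/L$. Each ordered heavy pair $(x_2,x_3)$ inside $A$ contributes
more than $L$ to $\sum_yd_A(y)^2$. By Lemma \ref{l32} the number of these pairs
is
$$
O\Big(\frac{Cd}{L}\Big(\frac{d^2}{L}\Big)^{1+\alpha}\Big)
=O\Big(\frac{Cd^{3+2\alpha}}{L^{2+\alpha}}\Big)=O(d^3/C).
$$
If $\{x_1,x_2,x_3\}$ is not rich, there are fewer than $t$ choices for $y$.
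Summing over $x_1$ gives $O(nd^3/C)=o(nd^3)$ quadruples.
\end{proof}

\begin{lemma} \label{l34}
The graph $G$ contains $\Omega(nd^5)$ light paths.
\end{lemma}

\begin{proof}
Put $\gamma=1/200$ and start with empty sets $S_y$, $y\in V(G)$. Suppose the
current graph has an edge $xy$ such that fewer than $\gamma d$ of the current
neighbors of $y$ form a light pair with $x$. Then delete $xy$ and add $x$ to
$S_y$. Repeat this as long as possible. Throughout, the word ``light'' refers to
the original graph $G$.

When $x$ is added to $S_y$, all the later members of $S_y$ are still neighbors of
$y$. Hence at the end $S_y$ contains at most $\gamma d|S_y|$ light pairs. If
$|S_y|\ge d/8$, the number of ordered triples of distinct vertices of $S_y$ with
no light pair is at least
$$
|S_y|(|S_y|-1)(|S_y|-2)-6\gamma d|S_y|^2\ge |S_y|^3/2 .
$$
By Lemma \ref{l33}, the sum of $|S_y|^3$ over these $y$ is $o(nd^3)$, and so the
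sum of $|S_y|$ over them is $o(nd)$. The other sets $S_y$ have total size at most
$nd/8$. Therefore at least $nd/4$ edges survive.

Start with any surviving edge $z_1z_2$, and extend it four times along surviving
edges. At each step there are at least $\gamma d-5$ choices of a new vertex
$z_{i+2}$ adjacent to $z_{i+1}$ for which $\{z_i,z_{i+2}\}$ is light.
\end{proof}

\section{Cycles of blown-up paths} \label{s4}

\subsection{Closed walks without conflicts}

The next lemma is essentially due to Janzer \cite{Ja1,Ja2}. We include a proof,
which weights walks by degrees as in \cite{JS,KLLT}.

\begin{lemma} \label{l41}
Let $k\ge2$, let $\G$ be a graph with $N\ge1$ vertices, none of them isolated,
and let $\sim$ be a symmetric relation on its vertices. Suppose that for any two
vertices $x$ and $z$, not necessarily distinct, at most $\beta\deg(x)$ neighbors
$y$ of $x$ satisfy $y\sim z$. If $\beta N^{1/k}<1/(4k^4)$, then $\G$ has a closed
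walk $x_1x_2\dots x_{2k}x_1$ with $x_i\not\sim x_j$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Let $M$ be the symmetric matrix with $M(x,y)=(\deg(x)\deg(y))^{-1/2}$ if $xy$ is
an edge, and $M(x,y)=0$ otherwise. The weight $\omega(\pi)$ of a walk $\pi$ is
the product of the entries of $M$ along its edges. Put
$$
h_j=\mathrm{tr}\,M^{2j}=\sum_{x,z}M^j(x,z)^2.
$$
Then $h_k$ is the total weight of the closed walks of length $2k$. Since $1$ is
an eigenvalue of $M$, we have $h_k\ge1$. H\"older's inequality for the
eigenvalues thus gives
\begin{equation} \label{e4}
h_{k-1}\le N^{1/k}h_k^{1-1/k}\le N^{1/k}h_k .
\end{equation}

Fix $j$ with $k+1\le j\le 2k$, and let $W$ be the total weight of the closed
walks with $x_1\sim x_j$. Write $\pi$ for the walk $x_{k+1}\dots x_{2k}$, write
$z$ and $x$ for its first and last vertex, and put $y=x_1$. Note that $\pi$
determines $x_j$. Summing over $x_2,\dots,x_k$ first,
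$$
W=\sum_{\pi}\ \sum_{y\in N(x),\ y\sim x_j}
\frac{\omega(\pi)M^k(y,z)}{\sqrt{\deg(x)\deg(y)}} .
$$
By the Cauchy--Schwarz inequality, $W^2$ is at most
$$
\Big(\sum_{\pi}\sum_{y\in N(x),\ y\sim x_j}
\frac{\omega(\pi)M^{k-1}(z,x)}{\deg(x)}\Big)
\Big(\sum_{\pi}\sum_{y\in N(x)}
\frac{\omega(\pi)M^k(y,z)^2}{M^{k-1}(z,x)\deg(y)}\Big).
$$
The walks $\pi$ from $z$ to $x$ have total weight $M^{k-1}(z,x)$. Hence the first
factor is at most $\beta h_{k-1}$, and the second is at most
$\sum_{z,x}\sum_{y\in N(x)}M^k(y,z)^2/\deg(y)=h_k$. Together with (\ref{e4}) this
shows that $W\le(\beta N^{1/k})^{1/2}h_k$.

There are fewer than $2k^2$ pairs of positions in a closed walk of length $2k$,
and each can be rotated to a pair $\{1,j\}$ with $k+1\le j\le2k$. So the closed
walks that contain a related pair have total weight at most
$2k^2(\beta N^{1/k})^{1/2}h_k<h_k$, and some closed walk contains none.
\end{proof}

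\subsection{Proofs of Theorems \ref{t2} and \ref{t1}}

\begin{proof}[Proof of Theorem \ref{t2}]
We continue with the graph $G$ of Section \ref{s3}. Substituting $d=Cn^\alpha$
and the value of $L$ gives
\begin{equation} \label{e5}
\frac{n^2L^2d^{3/k}}{d^5}=
C^{\frac{4+4\alpha}{2+\alpha}+\frac3k-5}\
n^{2+\frac{4\alpha^2}{2+\alpha}+\frac{3\alpha}{k}-5\alpha}=o(1).
\end{equation}
Indeed, the exponent of $C$ is less than $-1$, and the exponent of $n$ is
negative by (\ref{e1}). In particular $L=o(d^3/n)$.

For every ordered pair $(a,b)$ of distinct vertices of $G$ define a bipartite
graph $\G_{ab}$. Its left vertices are the ordered triples $(u,w,v)$ of distinct
vertices in which $w$ is adjacent to $a$, $u$ and $v$. Its right vertices are the
ordered triples $(u',w',v')$ of distinct vertices in which $w'$ is adjacent to
$b$, $u'$ and $v'$. We join $(u,w,v)$ to $(u',w',v')$ if
$$
a\,w\,u\,u'\,w'\,b\qquad\mbox{and}\qquad a\,w\,v\,v'\,w'\,b
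$$
are both light paths. The graph $\G_{ab}$ has at most $2(Kd)^3$ vertices.

We first count the edges of these graphs. Let $P=\Omega(nd^5)$ be the number of
light paths, regarded as sequences. There are at most $(Knd)^2$ possibilities for
the first two and last two vertices $(a,w,w',b)$ of such a path. By convexity,
the number of ordered pairs of light paths that agree in these four vertices is
at least
$$
\frac{P^2}{(Knd)^2}=\Omega(d^3/n)\cdot P.
$$
Such a pair is an edge of $\G_{ab}$ unless $u=v$ or $u'=v'$. Fix the first path.
If $v=u$, then $v'$ is a common neighbor of the light pair $\{u,w'\}$. If
$v'=u'$, then $v$ is a common neighbor of the light pair $\{w,u'\}$. Hence at
most $2LP=o(d^3/n)\cdot P$ pairs are lost, and the graphs $\G_{ab}$ have
$\Omega(d^8)$ edges altogether.

Fix $a$ and $b$ so that $\G_{ab}$ has $\Omega(d^8/n^2)$ edges. It contains a
nonempty subgraph $\G$ with $N=O(d^3)$ vertices and minimum degree
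$\Omega(d^5/n^2)$.

Next we bound the number of neighbors $(u',w',v')$ of a given left vertex
$(u,w,v)$ that contain a given vertex of $G$. If $w'$ is given, then $u'$ and
$v'$ are common neighbors of the pairs $\{u,w'\}$ and $\{v,w'\}$, respectively.
These pairs must be light, so there are at most $L^2$ choices. If $u'$ is given,
then $w'$ is a common neighbor of the light pair $\{u',b\}$, and then $v'$ is a
common neighbor of the light pair $\{v,w'\}$. Again there are at most $L^2$
choices, and the same holds if $v'$ is given. Thus at most $3L^2$ neighbors
contain any given vertex of $G$. Since the reverse of a light path is light, the
same bound holds for the neighbors of a right vertex.

Say that two vertices of $\G$ are related if, as triples, they have a common
element. Every vertex of $\G$ has at most $9L^2$ neighbors related to any given
vertex. So the assumption on $\sim$ in Lemma \ref{l41} holds with
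$\beta=O(n^2L^2/d^5)$, and $\beta N^{1/k}=o(1)$ by (\ref{e5}). For large $C$ the
lemma gives a closed walk of pairwise disjoint triples $(u_i,w_i,v_i)$,
$1\le i\le2k$. We may assume that the triples with $i$ odd are left vertices.

Each of these triples lies in an edge of $\G_{ab}$. Its elements are therefore
inner vertices of paths from $a$ to $b$, and differ from $a$ and $b$. So we have
$6k+2$ distinct vertices, and by the definition of $\G_{ab}$ they span a copy of
$D_k$ in $G$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $\alpha=0.499$ the left side of (\ref{e1}) is greater than $0.096$, while for
$k\ge16$ the right side is less than $0.094$. As $H_k$ is a subgraph of $D_k$,
Theorem \ref{t2} gives $ex(n,H_k)=O(n^{1.499})$. The second assertion is Lemma
\ref{l22}.
\end{proof}

\section{Adding two vertices} \label{s5}

The upper bound in Theorem \ref{t3} follows from Theorem \ref{t2} by the
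reduction theorem of Erd\H{o}s and Simonovits \cite{ES}. We recall the short
argument.

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{l23} it remains to bound $ex(n,H_k')$. Put
$\alpha'=1/(2-\alpha)$, and suppose that $ex(n,H_k')$ is not $O(n^{1+\alpha'})$.
Apply Lemma \ref{l31} with $\alpha'$ and $C\to\infty$, and pass to a bipartite
subgraph with at least half of the edges. This gives an $H_k'$-free bipartite
graph with $\Theta(nd)$ edges and maximum degree $O(d)$, where $d=Cn^{\alpha'}$.

Since $\alpha'>1/2$, two applications of convexity show that this graph has
$\Omega(d^4)$ cycles of length $4$. Some edge $xy$ lies in $\Omega(d^3/n)$ of
them. The bipartite graph between $N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$
thus has $O(d)$ vertices and
$$
\Omega(d^3/n)=\Omega(C^{2-\alpha}d^{1+\alpha})
$$
edges. By Theorem \ref{t2} it contains $H_k$ when $C$ is large. As $H_k$ is
connected, one of its classes lies in $N(x)$ and the other in $N(y)$. Together
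with $x$ and $y$ this is a copy of $H_k'$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems} \label{s6}

\begin{itemize}
\item We have not determined the order of $ex(n,D_k)$. This graph has $6k+2$
vertices and $10k$ edges, so the deletion method gives
$ex(n,D_k)=\Omega(n^{2-6k/(10k-1)})$. The exponent here tends to $7/5$ as $k$
grows, whereas our upper bound tends to $2\sqrt5-3$. The difference comes from
the term $4\alpha^2/(2+\alpha)$ in (\ref{e1}), which pays for pairs with many
common neighbors. Can this term be removed?

\item Lemma \ref{l22} applies to $H_3$, the Desargues graph with one edge
deleted, but Theorem \ref{t2} does not. It would be interesting to decide whether
$ex(n,H_3)=o(n^{3/2})$. If so, this is a counterexample with $20$ vertices and
maximum degree $3$.

\item The graphs $H_k$ contain cycles of length $6$. We do not know whether
Conjecture \ref{conj} holds for all graphs of sufficiently large girth.
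Generalized polygons may provide counterexamples of larger girth.

\item Conlon et al.\ \cite{CJ} describe an extension of the Erd\H{o}s--Simonovits
reduction in which the edges are also subdivided, and which generates all
rational Tur\'an exponents in $[1,2)$. It is natural to ask whether it leads to
counterexamples at other exponents. The difficulty is to find suitable
replacements for the graphs of Section \ref{s2}.

\item How far apart can the two functions be? In particular, what is the supremum
of the numbers $c$ for which some connected bipartite $H$ and some $s$ satisfy
$ex^*(n,H,s)=\Omega(n^c\,ex(n,H))$? Theorem \ref{t2} and Lemma \ref{l22} show
that it is at least $9/2-2\sqrt5>0.027$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs,
J. Combin. Theory Ser. B 121 (2016), 146--172.

\bibitem{Br} W. G. Brown, On graphs that do not contain a Thomsen graph, Canad.
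Math. Bull. 9 (1966), 281--285.

\bibitem{CJ} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu,
S. Longbrake and L. Yepremyan, A proof of the rational exponents conjecture,
arXiv:2610.18713.

\bibitem{DGLL} Z. Dong, J. Gao, R. Li and H. Liu, Induced rational exponents and
bipartite subgraphs in $K_{s,s}$-free graphs, preprint, 2025.

\bibitem{Er} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs,
Israel J. Math. 2 (1964), 183--190.

\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi and V. T. S\'os, On a problem of graph
theory, Studia Sci. Math. Hungar. 1 (1966), 215--235.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Some extremal problems in graph
theory, in: Combinatorial Theory and its Applications I, North-Holland, 1970,
377--390.

\bibitem{Fu} Z. F\"uredi, An upper bound on Zarankiewicz' problem, Combin.
Probab. Comput. 5 (1996), 29--33.

\bibitem{GJLX} J. Gao, O. Janzer, H. Liu and Z. Xu, Extremal number of graphs
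from geometry, preprint, 2023.

\bibitem{HMST} Z. Hunter, A. Milojevi\'c, B. Sudakov and I. Tomon,
K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families, J. Combin. Theory
Ser. B 172 (2025), 168--197.

\bibitem{Ja1} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns
and blow-ups of cycles, Israel J. Math. 253 (2023), 813--840.

\bibitem{Ja2} O. Janzer, Disproof of a conjecture of Erd\H{o}s and Simonovits on
the Tur\'an number of graphs with minimum degree 3, Int. Math. Res. Not. (2023),
8478--8494.

\bibitem{JS} O. Janzer and B. Sudakov, On the Tur\'an number of the hypercube,
Forum Math. Sigma 12 (2024).

\bibitem{KLLT} J. Kim, J. Lee, H. Liu and T. Tran, Rainbow cycles in properly
edge-colored graphs, Combinatorica 44 (2024).

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of
K. Zarankiewicz, Colloq. Math. 3 (1954), 50--57.

\bibitem{LTTZ} P.-S. Loh, M. Tait, C. Timmons and R. M. Zhou, Induced Tur\'an
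numbers, Combin. Probab. Comput. 27 (2018), 274--288.

\bibitem{MST} A. Milojevi\'c, B. Sudakov and I. Tomon, Incidence bounds via
extremal graph theory, preprint, 2024.

\bibitem{To} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles,
Advances in Combinatorics (2024).

\end{thebibliography}

\end{document}
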